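# A short proof of the $O(k\log\Delta)$ bound for conflict-free colouring of $K_{1,k}$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhyravarapu, Gupta, Kalyanasundaram and Mathew proved that every $K_{1,k}$-free graph with maximum degree $\Delta\ge2$ and no isolated vertices has a conflict-free colouring of its open neighbourhoods with $O(k\log\Delta)$ colours. We prove this in three short steps, using only the symmetric Local Lemma. The new observation is that one extra bit per vertex takes care of every vertex of a minimal total dominating set. In two supplementary sections we sharpen the bound to $O(k+\log k\log\Delta)$ and show that this is optimal.

## 1. Introduction

Graphs are finite and simple, and $\log$ means $\log_2$. A graph is *$K_{1,k}$-free* if no vertex has $k$ pairwise non-adjacent neighbours.

A vertex colouring, not necessarily proper, *serves* a vertex $v$ if some colour occurs exactly once in the open neighbourhood $N(v)$. For a graph $G$ without isolated vertices, $\chi_{ON}(G)$ is the least number of colours in a colouring that serves every vertex. Using the closed neighbourhoods $N[v]=N(v)\cup\{v\}$ instead defines $\chi_{CN}(G)$. Pach and Tardos [11] observed that $\chi_{CN}(G)\le2\chi_{ON}(G)$.

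### Previous results

Every graph of maximum degree $\Delta\ge 2$ has $\chi_{CN}=O(\log^2\Delta)$ [3], and this is tight [8]. Dębski and Przybyło [6] proved $\chi_{CN}=O(\log\Delta)$ for line graphs and asked whether the same holds for claw-free graphs. A simple proof for line graphs is in [10].

For $K_{1,k}$-free graphs, Bhyravarapu, Kalyanasundaram and Mathew [4] proved $\chi_{ON}=O(k^2\log\Delta)$. The main theorem of Bhyravarapu, Gupta, Kalyanasundaram and Mathew [2] improves this to $O(k\log\Delta)$, with the explicit bound $57k\ln\Delta+2k+3$. Gupta and Mathew [9] recently proved a list version for partial colourings of closed neighbourhoods, using Talagrand's inequality as well. For open neighbourhoods, we know of no better bound or simpler proof than that of [2].

### What is new

Our main contribution is a short proof of the main theorem of [2], with a smaller constant.

**Theorem 1.** *Let $k\ge2$, and let $G$ be a $K_{1,k}$-free graph with maximum degree $\Delta$ and no isolated vertices. Then*
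$$\chi_{ON}(G)\le 6k\,\lceil\log(4\Delta^2)\rceil .$$

For $\Delta\ge2$ this is at most $30k\log\Delta<44k\ln\Delta$.

The proof in [2] removes a maximal independent set, splits it by a degree threshold, removes the neighbours of the low-degree part, and splits the independent set a second time. It then colours five auxiliary hypergraphs, using a separate lemma on nearly uniform hypergraphs and a final case distinction. Much of this is needed to serve the initial independent set, whose neighbours are already being coloured for another purpose.

We start instead from a minimal total dominating set. One bit serves this set, and the bit can be added to any colouring without harming it. This removes the degree threshold, both splittings, three of the five hypergraphs and the case distinction. Giving each independent layer its own palette then replaces the hypergraph lemma by a one-line estimate.

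We keep from [2] the idea of peeling off $O(\log\Delta)$ independent layers and colouring them at random. Step 2 below is the greedy argument of Pach and Tardos [11], written out in full. The existence of private neighbours, used in Step 3, is a standard fact about total domination [5].

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are supplements. They answer the two open questions of [2] on $K_{1,k}$-free graphs, and they also reprove its $O(\log k\log|V(G)|)$ upper bound and its lower bound for graphs of large minimum degree.

The only result quoted in the proof of Theorem 1 is the following.

**Local Lemma** (Erdős and Lovász [7]). *Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $\Gamma$ of the others, where $\Gamma\ge1$. If $4p\Gamma\le1$, then with positive probability none of the events occurs.*

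## 2. Proof of Theorem 1

Put $t=\lceil\log(4\Delta^2)\rceil$. Let $D$ be an inclusion-minimal set such that every vertex of $G$, including those of $D$, has a neighbour in $D$. It exists because $G$ has no isolated vertices.

For $i=1,\dots,t$, let $L_i$ be a maximal independent set of $G-(D\cup L_1\cup\dots\cup L_{i-1})$, empty if no vertices remain. Put $B=L_1\cup\dots\cup L_t$ and $C=V(G)\setminus(D\cup B)$. By $K_{1,k}$-freeness and maximality:

> $(*)$ Every vertex has at most $k-1$ neighbours in each $L_i$, and every vertex of $C$ has at least one neighbour in each $L_i$.

We colour $D,L_1,\dots,L_t,C$ from pairwise disjoint palettes, using a single colour on $C$.

**Step 1: colour $B$ to serve $C$.** Give each $L_i$ a palette of $2k-2$ colours, and colour the vertices of $B$ independently and uniformly from their palettes. Let $v\in C$, and fix a neighbour of $v$ in $L_i$. By $(*)$, its colour is repeated in $N(v)$ with probability at most $(k-2)/(2k-2)<1/2$. The layers are coloured independently, so the event that no colour occurs exactly once in $N(v)\cap B$ has probability at most $2^{-t}\le1/(4\Delta^2)$. This event depends only on colours in $N(v)$, and at most $\Delta^2$ other vertices share a neighbour with $v$. By the Local Lemma, some colouring of $B$ serves all of $C$.

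**Step 2: colour $D$ to serve $B$.** Order $D$ arbitrarily, and for $v\in B$ let $f(v)$ be the first neighbour of $v$ in $D$. Colour $D$ in this order, making each $u$ avoid the colour of $f(v)$ for every $v\in N(u)\cap B$ with $f(v)\ne u$. These vertices $f(v)$ precede $u$, and by $(*)$ there are fewer than $kt$ of them, so $kt$ colours suffice. For every $v\in B$, the colour of $f(v)$ is now unique in $N(v)$.

**Step 3: add one bit to serve $D$.** By minimality of $D$, for each $u\in D$ we can choose a vertex $u^*\in V(G)$ whose only neighbour in $D$ is $u$. Mark the chosen vertices. Each $u\in D$ has exactly one marked neighbour, since $w^*$ is adjacent to $u$ if and only if $w=u$. Now split every colour into a marked and an unmarked version. This serves $D$. Splitting colour classes keeps unique colours unique, so $B$ and $C$ are still served.

Every vertex is served, and the number of colours is at most
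$$2\big((2k-2)t+kt+1\big)\le6kt.\qquad\blacksquare$$

## 3. Supplement: sharper bounds from the same proof

**Theorem 2.** *Let $k\ge3$, and let $G$ be a $K_{1,k}$-free graph with maximum degree $\Delta\ge2$. Then:*

*(a) $\chi_{CN}(G)=O(\log k\log\Delta)$.*

*(b) If $G$ has no isolated vertices, then $\chi_{ON}(G)=O(k+\log k\log\Delta)$.*

The authors of [2] proved $\chi_{CN}(G)=O(\log k\log|V(G)|)$ and asked whether (a) holds. They also asked whether $O(k\log\Delta)$ is tight for $\chi_{ON}$. By (b), it is not when both $k$ and $\Delta$ grow.

*Proof.* We first make Step 1 cheaper by using geometrically distributed colours, as in [11]. Use $t=\lceil4\log(4\Delta^2)\rceil$ layers, and put $\ell=\lceil\log k\rceil$. Each vertex of $L_i$ independently takes colour $(i,j)$ with probability $2^{-j}$ for $1\le j\le\ell$, and colour $(i,0)$ otherwise.

Suppose $v\in C$ has $s$ neighbours in $L_i$. Since $1\le s<k$, there is a $j\in\{1,\dots,\ell\}$ with $2^{j-1}\le s<2^j$. Colour $(i,j)$ occurs exactly once in $N(v)$ with probability
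$$s\,2^{-j}(1-2^{-j})^{s-1}\ge\frac1{2e}>\frac16 .$$
All layers therefore fail for $v$ with probability at most $(5/6)^t\le2^{-t/4}\le1/(4\Delta^2)$. As before, some colouring of $B$ with $(\ell+1)t$ colours serves $C$.

(a) Take $D=\emptyset$, colour $B$ as just described, and give $C$ one new colour. Each $v\in C$ has a neighbour in $B$ whose colour is unique in $N[v]$. Each $v\in B$ has a colour different from those of all its neighbours, because the layers are independent sets with disjoint palettes. Hence $\chi_{CN}(G)\le(\ell+1)t+1$.

(b) Choose $D$ as in Section 2. Peel off three additional maximal independent sets $M_1,M_2,M_3$ before $L_1,\dots,L_t$. Let $M$ be their union, and let $C=V(G)\setminus(D\cup M\cup B)$. Colour $B$ as above to serve $C$. By Step 2 with $M$ in place of $B$, we can serve $M$ using $3k$ colours on $D$.

To serve $B$, colour the vertices of each $M_i$ independently and uniformly from a new palette of $q=16(k+t)$ colours. Suppose $v\in B$ has $s$ neighbours in $M_i$, so $1\le s<k$. Reveal their colours one at a time. If no colour is unique, then $s\ge2$ and at least $s/2$ of these vertices repeat an earlier colour. Each vertex does so with conditional probability at most $s/q$. A union bound over the set of repeating vertices bounds the failure probability by
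$$2^s\Big(\frac sq\Big)^{s/2}=\Big(\frac{4s}q\Big)^{s/2}\le\frac{4s}q\Big(\frac14\Big)^{s/2-1}=\frac{16\,s\,2^{-s}}q\le\frac1{2(k+t)} .$$
So all three layers fail for $v$ with probability at most $1/(8(k+t)^3)$. At most $3k\cdot kt\le(k+t)^3$ vertices of $B$ share a neighbour in $M$ with $v$. By the Local Lemma, some colouring of $M$ serves $B$.

Finally, give $C$ one new colour and apply Step 3 to serve $D$. The number of colours is at most
$$2\big(3k+3q+(\ell+1)t+1\big)=O(k+\log k\log\Delta).\qquad\blacksquare$$

## 4. Supplement: a matching lower bound

**Theorem 3.** *There is an $n_0$ with the following property. Let $n\ge n_0$ and $r\ge1$ be integers with $d:=2^r\le n^{1/6}$. Then there is a $K_{1,d+1}$-free graph $G$ with maximum degree $\Delta\in[n,n^4]$, minimum degree at least $\Delta/(5d)$, and*
$$\chi_{CN}(G)>\frac{r\log n}{56}.$$

The construction uses many geometric scales, as in [1] and [8]. The proof compares the sets of colours present at different points, as in the lower bound for line graphs in [6]. We write $H$ for Shannon entropy in bits and $h$ for the binary entropy function. We use subadditivity of $H$ and the standard inequality $h(p)\le2\sqrt{p(1-p)}$.

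*Proof.* **The graph.** For each $s\in\{1,2,4,\dots,2^{r-1}\}$, create $n^3$ vertices. Label each of them, independently, by a pair $(X,Y)$ of independent uniformly random sequences in $[n]^s$. A vertex *contains* the points occurring in its label. Two distinct vertices are adjacent if they contain a common point. Each neighbourhood is covered by at most $d$ cliques, so $G$ is $K_{1,d+1}$-free.

The number of vertices containing a given point is a sum of independent indicators. Its mean $\mu\ge n^2$ is the same for all points. By Chebyshev's inequality, with probability at least $1-4/n$ all these numbers lie in $[\mu/2,3\mu/2]$. In that case all degrees lie in $[\mu/3,3d\mu/2]$. Since also $\Delta\le rn^3\le n^4$, the degree conditions hold.

**Patterns.** Put $q=\lfloor r\log n/56\rfloor$. A *pattern* consists of a set $\varphi(x)\subseteq[q]$ for each $x\in[n]$, together with a relation $R\subseteq[n]^2$ of size at most $qdn$. There are at most $2^{qn+n^2}$ patterns. Write $\varphi(X)=\bigcup_{x\in X}\varphi(x)$. A vertex labelled $(X,Y)$ is *bad* for the pattern if $\varphi(X)=\varphi(Y)$ and no $(x,y)\in R$ has $x\in X$ and $y\in Y$.

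If $\chi_{CN}(G)\le q$, then some pattern has no bad vertex. To see this, fix a conflict-free colouring with colours in $[q]$, and let $\varphi(x)$ be the set of colours of the vertices containing $x$. Put $(x,y)\in R$ if some vertex contains both $x$ and $y$ and has a colour that is unique among the vertices containing $x$. We allow $x=y$. Each $x$ has at most $q$ such uniquely coloured vertices, so $|R|\le qdn$.

Now let $v$ have label $(X,Y)$ with $\varphi(X)=\varphi(Y)$, and let $w\in N[v]$ have a colour $a$ that is unique in $N[v]$. Then $a$ lies in $\varphi(X)\cup\varphi(Y)$, so $a\in\varphi(x)\cap\varphi(y)$ for some $x\in X$ and $y\in Y$. Every vertex containing $x$ or $y$ lies in $N[v]$. Hence $w$ contains both points, and $(x,y)\in R$. Thus $v$ is not bad.

**With high probability, every pattern has a bad vertex.** Fix a pattern, and let $p_a$ be the fraction of points $x$ with $a\notin\varphi(x)$. For uniform $X\in[n]^s$, subadditivity gives
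$$H(\varphi(X))\le\sum_{a=1}^q h(p_a^s).$$
For $z>0$ we have $h(e^{-z})\le2\min(z^{1/2},z^{-1/2})$. Summing two geometric series shows that, for every $p\in[0,1]$,
$$\sum_{j\ge0}h\big(p^{2^j}\big)\le\frac4{1-2^{-1/2}}<14 .$$
So one of the $r$ values of $s$ satisfies $H(\varphi(X))\le14q/r\le\frac14\log n$. Fix this $s$, and let $\pi$ be the distribution of $\varphi(X)$. By Jensen's inequality,
$$\Pr\big(\varphi(X)=\varphi(Y)\big)=\mathbb E\,\pi(\varphi(X))\ge2^{-H(\varphi(X))}\ge n^{-1/4}.$$
The probability that some $(x,y)\in R$ has $x\in X$ and $y\in Y$ is at most $s^2|R|/n^2\le qd^3/n\le qn^{-1/2}$. Since $q\le\log^2n$, each of the $n^3$ vertices with this $s$ is bad, independently, with probability at least $n^{-1/2}$ once $n$ is large.

The probability that some pattern has no bad vertex is therefore at most $2^{qn+n^2}e^{-n^{5/2}}$. This tends to $0$ uniformly in $r$, so with positive probability $G$ satisfies the degree conditions and $\chi_{CN}(G)>q$. $\blacksquare$

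**Corollary 4.** *Let $3\le k\le\Delta$. Among $K_{1,k}$-free graphs with maximum degree at most $\Delta$ and no isolated vertices, the largest value of $\chi_{CN}$ is $\Theta(\log k\log\Delta)$, and the largest value of $\chi_{ON}$ is $\Theta(k+\log k\log\Delta)$.*

*Proof.* Theorem 2 gives the upper bounds. For the lower bounds we may assume that $\Delta$ is large. Apply Theorem 3 with $n=\lfloor\Delta^{1/4}\rfloor$ and $r=\lfloor\log\min(k-1,n^{1/6})\rfloor=\Omega(\log k)$. This gives a graph with $2\chi_{ON}\ge\chi_{CN}=\Omega(\log k\log\Delta)$.

For the term $k$, subdivide every edge of $K_k$ once, as in [11]. The resulting graph has maximum degree $k-1$, so it is $K_{1,k}$-free. It has $\chi_{ON}\ge k$, because any two original vertices form an open neighbourhood. $\blacksquare$

Finally, fix $0<\varepsilon<1$ and take $r=\lfloor(\varepsilon/6)\log n\rfloor$ in Theorem 3. For large $n$ we obtain graphs with minimum degree at least $\Delta^{1-\varepsilon}$ and $\chi_{CN}=\Omega(\varepsilon\log^2\Delta)$. This recovers the lower bound of [2] for graphs of large minimum degree.
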